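# Paired difference sets from character orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fickus, Iverson, Jasper and King proved that the singular and nonsingular vectors of a nondegenerate binary quadratic form are paired difference sets, and deduced two infinite families of optimal Grassmannian codes. We give a short, self-contained proof. The pairing identity expands into four character sums, of which three are equal and the fourth is zero. The same argument gives paired difference sets in every abelian group of order $4^M$ and exponent at most $4$. This includes $\mathbb Z_2^2\times\mathbb Z_4$, where numerical experiments had indicated that there are no nontrivial pairs.

## 1. Introduction

### Definitions

The columns of a nonzero matrix $H$ form a *tight frame for their span* if
$$HH^*H=AH\quad\text{for some }A>0. \tag{1}$$
In that case $HH^*/A$ fixes the span and annihilates its orthogonal complement, so it is the orthogonal projection onto the span.

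Vectors are *equiangular* if they have equal norms and all inner products between distinct members have equal modulus. An $\mathrm{ETF}(R,E)$ is an equiangular tight frame of $E$ vectors spanning a space of dimension $R$.

An $\mathrm{ECTFF}(D,N,R)$, or *equichordal tight fusion frame*, is a sequence of $N$ subspaces of dimension $R$ in a $D$-dimensional Hilbert space, whose orthogonal projections sum to a multiple of $I$ and are pairwise equidistant in the Frobenius norm. Such subspaces form an optimal packing for the chordal distance [2].

Let $G$ be an abelian group of order $N>1$, with character group $\widehat G$. Write $[S]$ for $1$ if the statement $S$ holds and for $0$ otherwise. The orthogonality relations are
$$\sum_{x\in G}\gamma(x)=N[\gamma=1],\qquad \sum_{\gamma\in\widehat G}\gamma(x)=N[x=0].$$

A nonempty set $\mathcal D\subseteq G$ is a *difference set* if $|\mathcal D\cap(\mathcal D+t)|$ is the same for all $t\ne0$. Let $\varphi_\gamma\in\mathbb C^{\mathcal D}$ be the restriction of the character $\gamma$ to $\mathcal D$. Difference sets $\mathcal D\subseteq G$ and $\mathcal E\subseteq\widehat G$ are *paired* if (1) holds for
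$$H=\big(\varepsilon(d)\big)_{d\in\mathcal D,\ \varepsilon\in\mathcal E},$$
the matrix with columns $(\varphi_\varepsilon)_{\varepsilon\in\mathcal E}$. Throughout, $D=|\mathcal D|$ and $E=|\mathcal E|$.

### The known results

The main theorem of Fickus, Iverson, Jasper and King is the following.

**Theorem 1** ([3, Theorems 4.4 and 4.5]). *Let $V=\mathbb F_2^{2M}$ with $M\ge1$, and put $N=4^M$ and $R=(4^M-1)/3$. Let $Q$ be a quadratic form on $V$ whose bilinear form $B(x,y)=Q(x+y)+Q(x)+Q(y)$ is nondegenerate. Identify $y\in V$ with the character $x\mapsto(-1)^{B(x,y)}$.*

*Then $s=2^{-M}\sum_x(-1)^{Q(x)}$ equals $\pm1$, and $\mathcal D=Q^{-1}(0)$ and $\mathcal E=Q^{-1}(1)$ are paired difference sets of sizes*
$$D=2^{M-1}(2^M+s),\qquad E=2^{M-1}(2^M-s).$$
*Moreover:*

- *(a) $(\varphi_y)_{y\in V}$ is an $\mathrm{ETF}(D,N)$ for $\mathbb R^{\mathcal D}$.*
- *(b) For each $y\in V$, $(\varphi_{y+e})_{e\in\mathcal E}$ is an $\mathrm{ETF}(R,E)$ for its span $\mathcal U_y$.*
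- *(c) $(\mathcal U_y)_{y\in V}$ is an $\mathrm{ECTFF}(D,N,R)$ for $\mathbb R^{\mathcal D}$.*

*Statements (a)–(c) also hold with $(\mathcal D,D)$ and $(\mathcal E,E)$ exchanged.*

Both signs occur. The form $x_1x_2+\dots+x_{2M-1}x_{2M}$ has $s=1$, because each pair of coordinates contributes a factor $2$ to the sum. Adding $x_{2M-1}^2+x_{2M}^2$ changes the last factor to $-2$ and gives $s=-1$.

The passage from paired sets to packings is a general result, which we also reprove in full.

**Theorem 2** ([3, Theorem 3.3]). *Let $\mathcal D\subseteq G$ and $\mathcal E\subseteq\widehat G$ be paired difference sets, with constant $A$ in (1). Then $(\varphi_\gamma)_{\gamma\in\widehat G}$ is an $\mathrm{ETF}(D,N)$. The families $(\varphi_{\gamma\varepsilon})_{\varepsilon\in\mathcal E}$, for $\gamma\in\widehat G$, are unitarily equivalent, and each is an $\mathrm{ETF}(R,E)$, where*
$$R=\frac{DE}{A}=\frac{DE(N-1)}{(D+E-1)N-DE}.$$
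*Their spans form an $\mathrm{ECTFF}(D,N,R)$ for $\mathbb C^{\mathcal D}$. Pairing is symmetric, so the same conclusions hold with the two sets exchanged.*

The difficulty in Theorem 1 is the pairing. The proof in [3, Lemma 4.2 and Theorem 4.4] has four stages:

1. It computes the Fourier transform of $(-1)^Q$, and from it the Gram matrix of the $\varphi_y$.
2. It diagonalizes the circulant matrix $\big((-1)^{Q(x+y)}\big)$ by the convolution theorem.
3. It derives the relation $(\Gamma\Delta)^3=2^{3M}sI$, where $\Gamma$ is the character table and $\Delta=\operatorname{diag}((-1)^Q)$.
4. It squares a compression of the Gram matrix and simplifies the result using that relation.

Once the Gram matrix is known, there are other ways to test tightness. One can use the parameters and spectra of the strongly regular graphs $NO^\pm_{2M}(2)$; see Bannai, Bannai, Lee, Tanaka and Yu [1] and also [3, Remark 4.6]. One can also use the triple-product criterion recorded by Fickus and Lake [4], who study these ETFs further. These routes still need the inner products of the $\varphi_y$, including their signs.

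### What is new

The main contribution is the proof of the pairing in Section 2. The entries of $HH^*H$ were written as double character sums in [3, Theorem 3.5], but those sums were not used there to treat quadratic forms. We evaluate them directly, using only orthogonality and the definition of $B$. This removes all four stages above. The argument does not need the Gram matrix, the value of a Gauss sum, the sizes of the two sets, or a normal form for $Q$.

Section 3 derives Theorem 2 from one formula for the projections and completes the proof of Theorem 1. The elementary facts about difference sets used along the way are classical [7, 8, 9], and we include their proofs.

Section 4 applies the same pairing argument to groups for which, to my knowledge, the conclusion is new. It is not needed for Theorems 1 and 2.

## 2. The two sets are paired difference sets

In the setting of Theorem 1, put $c(x)=(-1)^{Q(x)}$ and $\chi(x,y)=(-1)^{B(x,y)}$. The indicator functions of $\mathcal D$ and $\mathcal E$ are $(1+c)/2$ and $(1-c)/2$. The definition of $B$ and its nondegeneracy give
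$$c(x)c(y)\chi(x,y)=c(x+y),\qquad \sum_{x\in V}\chi(x,t)=N[t=0]. \tag{2}$$

**The pairing identity.** For $d\in\mathcal D$ and $e\in\mathcal E$,
$$(HH^*H)(d,e)=\frac14\sum_{x,y\in V}\big(1+c(x)\big)\big(1-c(y)\big)\,\chi(d,y)\chi(x,y)\chi(x,e).$$
Split the sum into four, according to the expansion $1+c(x)-c(y)-c(x)c(y)$.

In the first two sums, summing over $y$ forces $x=d$. In the third, summing over $x$ forces $y=e$. Since $c(d)=-c(e)=1$, each of these three sums equals $N\chi(d,e)$.

By (2) and the substitution $y=x+z$, the fourth sum is
$$-\sum_{x,y}c(x+y)\chi(d,y)\chi(x,e)=-\sum_z c(z)\chi(d,z)\sum_x\chi(x,d+e)=0,$$
because $d\ne e$. Hence
$$HH^*H=\tfrac34N\,H. \tag{3}$$

**The difference sets and their sizes.** By (2),
$$\sum_x c(x)c(x+t)=c(t)\sum_x\chi(x,t)=N[t=0].$$
Put $g=\sum_xc(x)=2^Ms$. Summing the last display over $t$ gives $g^2=N$, so $s=\pm1$. The sizes of $\mathcal D$ and $\mathcal E$ are $(N\pm g)/2>0$, as stated. For $t\ne0$, these sets meet their own translates by $t$ in
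$$\frac14\sum_x\big(1\pm c(x)\big)\big(1\pm c(x+t)\big)=\frac{N\pm2g}{4} \tag{4}$$
points, respectively. Thus both are difference sets, and by (3) they are paired.

## 3. From pairs to packings

**Proof of Theorem 2.** Each nonzero $t\in G$ can be written as $d-d'$, with $d,d'\in\mathcal D$, in the same number $\lambda$ of ways. Counting pairs gives $\lambda=D(D-1)/(N-1)$. For $\gamma\ne1$ it follows that
$$\Big|\sum_{d\in\mathcal D}\gamma(d)\Big|^2=D+\lambda\sum_{t\ne0}\gamma(t)=D-\lambda=\frac{D(N-D)}{N-1}.$$
So the $\varphi_\gamma$ are equiangular. Orthogonality gives $\sum_\gamma\varphi_\gamma\varphi_\gamma^*=NI$, so they form an $\mathrm{ETF}(D,N)$. The same computation in $\widehat G$ shows that $f(t)=\sum_{\varepsilon\in\mathcal E}\varepsilon(t)$ satisfies
$$f(0)=E,\qquad |f(t)|^2=k:=\frac{E(N-E)}{N-1}\quad(t\ne0).$$

Pointwise multiplication by $\gamma$ is a unitary map of $\mathbb C^{\mathcal D}$ that sends $\varphi_\varepsilon$ to $\varphi_{\gamma\varepsilon}$. The families $(\varphi_{\gamma\varepsilon})_{\varepsilon\in\mathcal E}$ are therefore unitarily equivalent ETFs for their spans, all with constant $A$. The projections onto these spans are $P_\gamma=A^{-1}\sum_{\varepsilon\in\mathcal E}\varphi_{\gamma\varepsilon}\varphi_{\gamma\varepsilon}^*$, with entries
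$$P_\gamma(d,d')=A^{-1}\gamma(d-d')f(d-d').$$
By orthogonality, $\sum_\gamma P_\gamma=(NE/A)I$, and for $\gamma\ne\gamma'$,
$$\|P_\gamma-P_{\gamma'}\|_{\mathrm F}^2=\frac{\lambda k}{A^2}\sum_{t\ne0}|\gamma(t)-\gamma'(t)|^2=\frac{2N\lambda k}{A^2}.$$
So the spans form an ECTFF.

Their dimension is $R=\operatorname{tr}P_\gamma=DE/A$. A diagonal entry of $P_\gamma=P_\gamma P_\gamma^*$ gives $AE=E^2+(D-1)k$. Thus $A=\big((D+E-1)N-DE\big)/(N-1)$, which gives the second formula for $R$.

Finally, exchanging the two sets replaces $H$ by $H^{\mathsf T}$. Transposing (1) shows that $H^{\mathsf T}$ satisfies (1) with the same $A$. ∎

**Proof of Theorem 1.** By Section 2, Theorem 2 applies with $A=3N/4$ and $DE=(N^2-g^2)/4=N(N-1)/4$. Hence $R=DE/A=(N-1)/3$. All the vectors and projections are real, so (a)–(c) hold over $\mathbb R$. Since $\chi$ is symmetric, the last assertion of Theorem 2 gives the exchanged statements. ∎

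## 4. The same argument in other groups

Fickus, Mixon and Jasper [5] found paired difference sets of sizes $6$ and $10$ in $\mathbb Z_4^2$ numerically, and [3] calls that example a mystery. Their experiments also indicated that no such pair exists in $\mathbb Z_2^2\times\mathbb Z_4$; see [5] and [3, Section 5]. In fact both groups belong to one infinite family. In the proof of (3), the quadratic form was needed only to make the fourth sum vanish, and that sum can vanish for another reason.

Every abelian group of order $4^M$ and exponent at most $4$ is a product $G=G_1\times\dots\times G_M$ of groups of order $4$. The *weight* of an element of $G$, or of $\widehat G=\prod_i\widehat G_i$, is its number of nonidentity coordinates.

**Theorem 3.** *Let $G$ be such a product, with $M\geq1$ and $N=4^M$. Let $\mathcal D$ consist of the elements of even weight, and let $\mathcal E$ consist of the characters of odd weight. Then $\mathcal D$ and $\mathcal E$ are paired difference sets of sizes $\big(N\pm(-2)^M\big)/2$, respectively, with $A=3N/4$.*

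The difference sets themselves come from Menon's product construction [6]. The new assertion is that they are paired.

**Proof.** Define
$$u(x)=\prod_i\big(2[x_i=0]-1\big),\qquad v(\gamma)=\prod_i\big(2[\gamma_i=1]-1\big).$$
The indicators of $\mathcal D$ and $\mathcal E$ are $(1+u)/2$ and $(1-v)/2$. Both $u$ and $v$ have sum $(-2)^M$, which gives the sizes.

The sum $\sum_xu(x)u(x+t)$ factors over the coordinates, and a coordinate with $t_i\ne0$ contributes $-1-1+1+1=0$. The same holds for $v$. As in (4), both sets are therefore difference sets.

For $d\in\mathcal D$ and $\varepsilon\in\mathcal E$,
$$(HH^*H)(d,\varepsilon)=\frac14\sum_{x\in G,\ \gamma\in\widehat G}\big(1+u(x)\big)\big(1-v(\gamma)\big)\,\gamma(d-x)\varepsilon(x).$$
Expand as in Section 2. By orthogonality, each of the first three sums equals $N\varepsilon(d)$. The fourth is minus the product over $i$ of
$$\sum_{a\in G_i,\ \alpha\in\widehat G_i}\big(2[a=0]-1\big)\big(2[\alpha=1]-1\big)\,\alpha(d_i-a)\varepsilon_i(a)
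=4-8[d_i=0]-8[\varepsilon_i=1]+4\varepsilon_i(d_i).$$
The weights of $d$ and $\varepsilon$ differ, so for some $i$ exactly one of $d_i$ and $\varepsilon_i$ is the identity. That factor is $4-8+4=0$. Hence $HH^*H=\frac34NH$. ∎

The resulting ECTFFs have the same parameters as those of Theorem 1.

**A direct check.** Since the case $G=\mathbb Z_2^2\times\mathbb Z_4$ contradicts the reported experiments, we verify it separately. For $M=2$, the set $\mathcal D$ consists of $0$ and the nine elements with both coordinates nonzero. The sum of a character $(\alpha,\beta)$ over $\mathcal D$ is therefore
$$1+\big(4[\alpha=1]-1\big)\big(4[\beta=1]-1\big).$$
List $\mathcal E$ as the three nontrivial characters $(\alpha,1)$ followed by the three nontrivial characters $(1,\beta)$. Then
$$H^*H=12I-2ww^{\mathsf T},\qquad w=(1,1,1,-1,-1,-1)^{\mathsf T}.$$
This is $12$ times a projection of rank $5$, as required.
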